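# A necessary and sufficient condition for second-order regular variation of renewal functions and Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horst and Xu obtained second-order approximations of the mean and variance of a strongly critical Hawkes process, for a restricted range of indices and under a monotonicity hypothesis on the unknown resolvent. We replace their hypotheses by an explicit condition on the kernel, which is necessary and sufficient for the mean. The mean is second-order regularly varying with index 1+α if and only if the fractional integral of order 1+2α of the kernel's tail is. In suitable form, this criterion covers subcritical, weakly critical and strongly critical processes at once, and it yields second-order expansions of all cumulants. We also prove the corresponding equivalence for the renewal function itself.

## 1. Introduction and results

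Let $N$ be a Hawkes process with intensity $\Lambda(t)=\mu+\int_{(0,t)}\phi(t-s)N(ds)$, where $\mu>0$, $\phi\ge0$ and $m=\int_0^\infty\phi\le1$. Put $F(dt)=\phi(t)dt$ and
$$\Phi(t)=F((t,\infty)),\qquad H=1-m+\Phi,\qquad U(t)=\sum_{n\ge0}F^{*n}([0,t]).$$
Then $\mathbf E\Lambda(t)=\mu U(t)$ and $\mathbf EN(t)=\mu\int_0^tU$. In statements about $U$ alone, $F$ may be any measure on $(0,\infty)$ of mass $m\le1$, lattice or not.

All functions vanish on $(-\infty,0)$, so a Stieltjes measure $df$ includes the atom $f(0)$ at $0$. Let $p_\nu(t)=t^\nu/\Gamma(1+\nu)$ for $\nu>-1$. For $\nu\ge0$ let $I^\nu f=f*dp_\nu$ be the Riemann–Liouville integral, and write $I=I^1$. Thus $I^0f=f$ and $I^\nu p_\lambda=p_{\lambda+\nu}$.

The class $\mathrm{RV}_\rho$ consists of the functions of eventually constant sign that are regularly varying with index $\rho$. Let $\rho\le0$ and $A\in\mathrm{RV}_\rho$ with $A\to0$. An eventually positive measurable $f$ belongs to $\mathrm{2RV}_{\gamma,\rho}(A)$ if, for every $x>0$,
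$$\frac{f(tx)}{f(t)}=x^\gamma\big(1+A(t)e_\rho(x)+o(A(t))\big),\qquad e_\rho(x)=\int_1^xy^{\rho-1}dy .$$
Unspecified limits are taken as $t\to\infty$.

### Previous results

Horst and Xu [7, Theorem 5.9] give two-term approximations of $\mathbf EN(t)$ and $\operatorname{Var}N(t)$. In the strongly critical case ($m=1$, $\int_0^\infty\Phi=\infty$) they assume:

* $\Phi\in\mathrm{2RV}_{-\alpha,\rho}$ with $0<\alpha<1$, $\alpha-1<\rho<0$ and $\rho\ne-\alpha$;
* $U(t)-Ct^\alpha$ is eventually monotone, where $C=\lim t^{-\alpha}U(t)$.

The second hypothesis concerns the unknown function $U$. It is needed for their second-order Karamata Tauberian theorem. They identify the second term only for $\rho>-\alpha$. Their Proposition 5.7 treats $U$ and $IU$, including $\rho=0$, under monotonicity hypotheses of the same kind. Second-order regular variation of the twice integrated resolvent is also used as a hypothesis in the limit theorems of [8].

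For renewal functions with finite mean, second-order results go back to Teugels, Mohan and Sgibnev; see Doney [3] and Imomov–Rizaqulov [9] for these results and further terms. For infinite mean, Frenk [4] studied renewal sequences with tail index 1, and Anderson–Athreya [1] treated special cases with $1/2<\alpha\le1$. Melbourne–Terhesiu [11] obtained higher-order terms from a complex Tauberian remainder theorem, and Sera [12] expanded potential densities of subordinators. These works give sufficient conditions and overlap with special cases of Corollary 3 below. I know of no earlier necessary and sufficient condition for $0<\alpha<1$.

### New results

Call $(\alpha,\beta,\rho)$ *admissible* in either of the following cases:

* $\beta=1$, $\ 0\le\alpha\le1$, $\ -1-\alpha<\rho\le0$;
* $\beta=0$, $\ 0<\alpha\le1$, $\ -1<\rho\le0$.

Let $a\in\mathrm{RV}_\rho$ be positive with $a\to0$. Write $\ell\in\mathrm{SR}(a)$ (slow variation with remainder) if $\ell$ is measurable and eventually positive, and
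$$\sup_{1/2\le x\le2}|\ell(tx)/\ell(t)-1|=O(a(t)).$$

**Theorem 1.** *Let $(\alpha,\beta,\rho)$ be admissible and put*
$$\gamma=\alpha+\beta,\qquad u=\frac{I^\beta U}{p_\gamma},\qquad h=\frac{I^{2\alpha+\beta}H}{p_\gamma}.$$
*If $u\in\mathrm{SR}(a)$ or $h\in\mathrm{SR}(a)$, then*
$$u(t)h(t)=1+o(a(t)).\tag{1}$$
*In particular, in the ranges $\beta=1$ and $\beta=0$ respectively,*
$$\mathbf EN\in\mathrm{2RV}_{1+\alpha,\rho}(A)\iff I^{1+2\alpha}H\in\mathrm{2RV}_{1+\alpha,\rho}(-A),$$
$$U\in\mathrm{2RV}_{\alpha,\rho}(A)\iff I^{2\alpha}H\in\mathrm{2RV}_{\alpha,\rho}(-A).$$

Since $1\le U(t)=O(t)$, a regularly varying mean has index in $[1,2]$. So Theorem 1 characterizes every second-order regularly varying mean whose correction term has positive index $1+\alpha+\rho$. Corrections of index $\le0$ are outside its scope.

The same condition controls all cumulants $\kappa_n(t)$ of $N(t)$. Let $\mathcal T_n$ be the finite set of rooted plane trees with $n$ leaves in which each internal vertex $v$ has $k_v\ge2$ children. For $T\in\mathcal T_n$, let $|T|$ be the number of vertices and $\pi_T=\prod_{v\text{ internal}}(-1)^{k_v}/k_v$. Given numbers $(a_v)$ indexed by the vertices, let $s_v$ be their sum over $v$ and its descendants, and set
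$$C_T((a_v))=\frac1{1+s_{\rm root}}\prod_v\frac{\Gamma(1+a_v)\Gamma(1+s_v-a_v)}{\Gamma(1+s_v)},$$
$$c_T=C_T(\alpha\mathbf 1),\qquad Q_T(z)=\sum_vC_T(\alpha\mathbf 1+z\mathbf 1_v)\quad(z>-1-\alpha).$$
Write $\nabla_\rho Q=(Q(\rho)-Q(0))/\rho$ for $\rho<0$, and $\nabla_0Q=Q'(0)$.

**Theorem 2.** *Let $0\le\alpha\le1$. For every $n\ge1$,*
$$\kappa_n(t)=\mu\,n!\,t\sum_{T\in\mathcal T_n}\pi_T\,w(t)^{|T|}\big(c_T+d_TA(t)+o(A(t))\big)\tag{2}$$
*in each of the following situations.*

*(i) $I^{1+2\alpha}H\in\mathrm{2RV}_{1+\alpha,\rho}(-A)$ with $-1-\alpha<\rho\le0$. Here*
$$w(t)=\frac{(1+\alpha)\,p_{1+\alpha}(t)^2}{t\,I^{1+2\alpha}H(t)},\qquad d_T=\nabla_\rho Q_T+\frac{Q_T(\rho)}{1+\alpha}.$$

*(ii) $IU(t)=Ct^{1+\alpha}/(1+\alpha)+\varepsilon(t)$, with $C>0$, $\varepsilon\in\mathrm{RV}_\tau$, $\tau>0$ and $\varepsilon=o(t^{1+\alpha})$. Here $w=Ct^\alpha$, $A=\varepsilon/(Ct^{1+\alpha})$ and $d_T=\tau Q_T(\tau-1-\alpha)$.*

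For $n=2$ there is one tree, and $\operatorname{Var}N(t)=\mu tw^3(c_T+d_TA+o(A))$ with
$$c_T=\mathrm B(1+\alpha,1+2\alpha),\qquad Q_T(z)=2\mathrm B(1+\alpha,1+2\alpha+z)+\mathrm B(1+\alpha+z,1+2\alpha).$$

**Corollary 3.** *Let $m=1$ and $\beta\in\{0,1\}$, with $\beta=1$ if $\alpha=0$.*

*(a) Let $\Phi\in\mathrm{2RV}_{-\alpha,\rho}(A_0)$ with $0\le\alpha<1$ and $\alpha-1<\rho\le0$. Put*
$$R(z)=\frac{\Gamma(1-\alpha+z)\Gamma(1+\alpha+\beta)}{\Gamma(1-\alpha)\Gamma(1+\alpha+\beta+z)}.$$
*Then $I^\beta U\in\mathrm{2RV}_{\alpha+\beta,\rho}(-R(\rho)A_0)$ and*
$$I^\beta U(t)=\frac{t^\beta\big(1-A_0(t)\nabla_\rho R+o(A_0(t))\big)}{\Gamma(1-\alpha)\Gamma(1+\alpha+\beta)\Phi(t)}.$$

*(b) Let $\Phi\in\mathrm{2RV}_{-\alpha,\rho}(A_0)$ with $0<\alpha<1$ and $\rho\le\alpha-1$. Put $c=\lim\Phi/p_{-\alpha}$ and $G=I(\Phi-cp_{-\alpha})$. If the limit $G(\infty)\in[-\infty,\infty]$ is nonzero, then*
$$I^\beta U(t)=c^{-1}p_{\alpha+\beta}(t)-(1+o(1))\,c^{-2}G(t)\,p_{2\alpha+\beta-1}(t).$$
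*If $G(\infty)=0$ and $\rho>\max(\alpha-2,-1-\alpha)$, then*
$$IU(t)=c^{-1}p_{1+\alpha}(t)-(1+o(1))\frac{\Gamma(2-\alpha+\rho)}{c^2\,\Gamma(2+\alpha+\rho)}\,t^{2\alpha}G(t).$$

*(c) If $\Phi\in\mathrm{RV}_{-1}$, then*
$$I^\beta U(t)=\frac{p_{1+\beta}(t)}{I\Phi(t)}\Big(1+\big(1+\tfrac\beta2+o(1)\big)\frac{t\Phi(t)}{I\Phi(t)}\Big).$$

*In all these cases Theorem 2 applies.*

Part (a) removes the monotonicity hypothesis of [7] and includes $\rho=-\alpha$. Parts (b) and (c) reach strongly critical kernels outside the range of [7, Theorem 5.9]. An example is the Omori kernel $\phi(t)=\alpha(1+t)^{-1-\alpha}$, for which $\rho=-1$, $c=\Gamma(1-\alpha)$ and $G(\infty)=-1/(1-\alpha)$.

The proof uses no Laplace inversion. We linearize the identity $H*dU=1$ around the pair $(p_{-\alpha},p_\alpha)$. The quadratic remainder is then controlled by the monotonicity that $H$ and $U$ always have.

## 2. Preliminaries

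We use the uniform convergence theorem, Potter's bounds and Karamata's theorems [2, Chapter 1]. By Potter's bounds, a dyadic sum of a regularly varying function of nonzero index is comparable to its largest term.

We also use the following standard facts [5, Appendix B], [7, Corollary 3.4].

* The convergence defining $\mathrm{2RV}$ is locally uniform in $x$.
* For $\rho<0$, $f\in\mathrm{2RV}_{\gamma,\rho}(A)$ if and only if $f=ct^\gamma(1+A/\rho+o(A))$ for some $c>0$.
* If $f\in\mathrm{2RV}_{0,\rho}$ has a finite positive limit, then $f-f(\infty)\in\mathrm{RV}_\rho$.

The first fact shows that the equivalences in Theorem 1 follow from (1) with $a=|A|$.

The renewal equation gives $H*dU=1$. Let $J$ be an interval of length $y$, and let $P_J$ be the probability that the (possibly terminating) renewal process visits $J$. The strong Markov property at the first visit gives
$$dU(J)\le P_J\,U(y)\le U(y).\tag{3}$$

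Below, $C$ denotes constants independent of $t$, and $\mathrm{TV}$ denotes total variation.

**Lemma 4.** *Let $\ell\in\mathrm{SR}(a)$ and $r>-\rho$. There is $t_0$ such that*
$$|\ell(tx)/\ell(t)-1|\le Ca(t)x^{-r}\qquad(x\le2,\ \ t\ge t_0,\ \ tx\ge t_0).$$
*If moreover $\gamma>r$ and $t^\gamma\ell(t)$ is bounded on bounded sets, then, uniformly in $0<x\le2$,*
$$x^\gamma|\ell(tx)/\ell(t)-1|\le Ca(t)x^{\gamma-r}+o(a(t)).$$

*Proof.* For $x\ge1/2$ the first bound is the definition. For smaller $x$, telescope and apply Potter's bound to $a\ell\in\mathrm{RV}_\rho$:
$$|\ell(tx)-\ell(t)|\le C\sum_{j\ge0:\,2^{-j}\ge x}(a\ell)(2^{-j}t)\le Ca(t)\ell(t)x^{-r}.$$
For $tx<t_0$, the left side of the second bound is at most $Ct^{-\gamma}(1+1/\ell(t))=o(a(t))$. ∎

## 3. Proof of Theorem 1 when ρ > −γ

This covers all admissible triples with $\beta=1$. Fix $r\in(-\rho,\gamma)$. Put $\ell=1/u$ if $u\in\mathrm{SR}(a)$ (*case U*), and $\ell=h$ otherwise (*case H*). In both cases $\ell$ is slowly varying.

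Let $K=I^\alpha H$, and rescale:
$$H_t(x)=\frac{t^\alpha H(tx)}{\ell(t)},\qquad U_t(x)=\frac{\ell(t)U(tx)}{t^\alpha},\qquad K_t(x)=I^\alpha H_t(x)=\frac{K(tx)}{\ell(t)}.$$
Then $H_t*dU_t=1$ and $K_t*dU_t=p_\alpha$. Define
$$k_t=K_t-1,\qquad D_t=U_t-p_\alpha,\qquad X_t=I^\beta D_t,\qquad Y_t=I^\gamma k_t .$$
Explicitly,
$$X_t(x)=p_\gamma(x)\big(\ell(t)u(tx)-1\big),\qquad Y_t(x)=p_\gamma(x)\big(h(tx)/\ell(t)-1\big).\tag{4}$$
We have $D_t=-k_t*dU_t=-I^\alpha k_t-k_t*dD_t$. Applying $I^\beta$ gives the basic identity
$$X_t+Y_t=-k_t*dX_t.\tag{5}$$
By Lemma 4, uniformly on $[0,2]$, we have $X_t=O(a(t))$ in case U and $Y_t=O(a(t))$ in case H.

**Step 1: $I^2k_t=O(a(t))$ uniformly on $[0,2]$.**

In case H, use $I^2k_t=I^{2-\gamma}Y_t$.

In case U, convolving $D_t=-k_t*dU_t$ with $H_t$ and applying $I^\beta$ gives $I^{1+\beta}k_t=-H_t*X_t$. It remains to note that $\int_0^2H_t\le C$. Indeed,
$$U_t(1)\int_0^2H_t\le(H_t*U_t)(3)=3,\qquad U_t(1)\ge I^\beta U_t(1)=p_\gamma(1).$$

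**Step 2: for some $\delta>0$,**
$$\sup_{[1/2,1]}|k_t|+\mathrm{TV}(k_t;[1/2,1])\le Ca(t)^\delta.\tag{6}$$

Let $\xi_n$ be a sum of $n$ independent uniform variables on $[0,1]$. The average $\mathbf Ef(x+\epsilon\xi_n)$ equals $\epsilon^{-n}$ times the $n$-th forward difference of $I^nf$ at $x$ with step $\epsilon$.

If $\alpha\in\{0,1\}$, then $k_t$ is monotone. Its values on $[1/2,1]$ lie between $\mathbf Ek_t(\xi_2/4)$ and $\mathbf Ek_t(1+\xi_2/4)$. Both are $O(a(t))$ by Step 1, so (6) holds with $\delta=1$.

Let $0<\alpha<1$ and $g=H_t-p_{-\alpha}$, so that $I^\alpha g=k_t$. By Step 1, $I^3g=I^{1-\alpha}I^2k_t$ and $I^4g$ are $O(a(t))$ on $[0,2]$. Put $\epsilon=a(t)^{1/4}$ and $Sf(x)=\mathbf Ef(x+\epsilon\xi_3)$. Then $Sg$ and $S(Ig)$ are $O(\epsilon)$ on $[0,1]$. Since $H_t$ is nonincreasing and $IH_t$ is nondecreasing, for $0<x\le1$ we get
$$H_t(x)\ge SH_t(x)\ge p_{-\alpha}(x+3\epsilon)-C\epsilon,$$
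$$IH_t(1)\le S(IH_t)(1)\le p_{1-\alpha}(1+3\epsilon)+C\epsilon.$$
The first line gives $\int_0^1g^-\le C\epsilon^{1-\alpha}$, and the second gives $\int_0^1g\le C\epsilon$. With $\lambda=\epsilon^{1-\alpha}$, it follows that
$$\int_0^1|g|\le C\lambda,\qquad H_t(1/4)\le4\int_0^1H_t\le C,\qquad \mathrm{TV}(g;[1/4,1])\le C.\tag{7}$$

Write $q=p_{\alpha-1}=q_1+q_2$ with $q_1=\min(q,q(\lambda))$, so that $k_t=g*q_1+g*q_2$.

* The measure $dq_1$ has total variation $2q(\lambda)$. Hence $g*q_1=I(g*dq_1)$ has variation at most $2q(\lambda)\int_0^1|g|\le C\lambda^\alpha$ on $[0,1]$.
* The function $q_2\ge0$ is supported in $[0,\lambda]$ and has integral at most $p_\alpha(\lambda)$. By (7), $g*q_2$ has variation at most $C\lambda^\alpha$ on $[1/2,1]$ once $\lambda\le1/4$.

Since also $\int_0^1|k_t|\le C\lambda$, we obtain (6) with $\delta=\alpha(1-\alpha)/4$.

**Step 3: extension to a small scale.**

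Choose $\theta\in(1/\gamma,1/r)$ and put $\eta=a(t)^\theta$. Since $a(t)\ge t^{-r}$ eventually,
$$\eta^\gamma=o(a(t)),\qquad a(t)\eta^{-r}\to0,\qquad t\eta\to\infty.$$
In unscaled form, (6) gives
$$K\sim\ell,\qquad \mathrm{TV}(K;[s/2,s])\le C\ell(s)a(s)^\delta\quad\text{for large }s.\tag{8}$$
Sum over $s=2^{-j}t>\eta t$ and apply Potter's bound to $\ell a^\delta\in\mathrm{RV}_{\rho\delta}$. This yields
$$\omega(t):=\sup_{[\eta,1]}|k_t|+\mathrm{TV}(k_t;[\eta,1])\le C\big(a(t)\eta^{-r}\big)^\delta\to0.\tag{9}$$

In particular $K_t(\eta)\to1$. The function $K$ is slowly varying and locally bounded. Hence $K_t(\eta y)\to1$ for each $y>0$, and for every $\epsilon>0$,
$$K_t(y)\le C_\epsilon(\eta/y)^\epsilon\qquad(0<y\le\eta).\tag{10}$$
By dominated convergence, $\int_0^\eta|k_t|=o(\eta)$.

Also $p_\alpha(2\eta)=K_t*dU_t(2\eta)\ge(1-\omega(t))U_t(\eta)$. By (3), every interval $J$ of length $\eta$ therefore satisfies
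$$dU_t(J)+dp_\alpha(J)\le C\eta^\alpha.\tag{11}$$

**Step 4: the quadratic term.**

Let $\|\cdot\|$ be the supremum norm on $[0,1]$. Split $k_t=k^{\rm far}+k^{\rm near}$ with $k^{\rm near}=k_t1_{[0,\eta)}$. By (9),
$$\|k^{\rm far}*dX_t\|=\|X_t*dk^{\rm far}\|\le\omega(t)\|X_t\|.$$

Suppose $\beta=1$. On any subinterval of $[0,1]$ of length $\eta$, the mean of $D_t$ has modulus at most $2\|X_t\|/\eta$. Its oscillation there is at most $C\eta^\alpha$ by (11). Hence
$$\|k^{\rm near}*dX_t\|\le\|D_t\|\int_0^\eta|k_t|=o(1)\big(\|X_t\|+\eta^{1+\alpha}\big).$$

Suppose $\beta=0$, so that $\alpha>0$. Fix $x\le1$, and let $\nu$ be the restriction of $dU_t$ to $(x-\eta,\infty)$. Then $H_t*\nu\le1_{(x-\eta,\infty)}$. Applying $I^\alpha$ gives
$$\int_{(x-\eta,x]}K_t(x-y)\,dU_t(y)\le p_\alpha(\eta).$$
With $z=\min(x,\eta)$, the bound (10) gives
$$\int_{(x-\eta,x]}K_t(x-y)\,dp_\alpha(y)\le C\int_0^z(\eta/y)^{\alpha/2}(z-y)^{\alpha-1}dy\le C\eta^\alpha.$$
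Together with $|k_t|\le K_t+1$ and (11), these bounds show that $\|k^{\rm near}*dX_t\|\le C\eta^\alpha$.

For both values of $\beta$, (5) now gives
$$\|X_t+Y_t\|\le o(1)\|X_t\|+o(a(t)).$$
Since $\|X_t\|$ is finite, this implies $\|X_t\|=O(a(t))$ in case H as well. Thus $\|X_t+Y_t\|=o(a(t))$ in both cases. By (4), one of $X_t(1),Y_t(1)$ is zero, and the other equals $p_\gamma(1)(u(t)h(t)-1)$. This proves (1). ∎

## 4. Proof of Theorem 1 in the remaining range

Now $\beta=0$, $0<\alpha<1$ and $-1<\rho\le-\alpha$. The correction to $U$ may tend to zero here, so we need local estimates on $F$.

Since $\rho<0$, dyadic summation shows that a function in $\mathrm{SR}(a)$ converges to a positive limit at rate $O(a)$. A linear change of time replaces $u(t),h(t)$ by $\lambda^\alpha u(\lambda t),\lambda^{-\alpha}h(\lambda t)$. We may therefore assume that the limit is 1. Put
$$D=U-p_\alpha,\qquad Y=I^{2\alpha}H-p_\alpha,\qquad b(t)=t^\alpha a(t).$$
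Modify $b$ on a bounded interval so that $b$ and $1/b$ are locally bounded on $[0,\infty)$. Note that $t^{\alpha-1}=o(b(t))$. We know that $D=O(b)$ or $Y=O(b)$, and it suffices to prove $D+Y=o(b)$.

Section 3 applies with $t^{-\alpha/2}$ in place of $a$. It gives $U\sim p_\alpha$. By (7), $H=O(t^{-\alpha})$, so $m=1$ and
$$\int_{(0,t]}s\,F(ds)\le IH(t)=O(t^{1-\alpha}).\tag{12}$$
By (8), $K\to1$ and $K$ has finite variation near infinity. Moreover $K=p_\alpha-p_\alpha*F$ is the primitive of
$$\psi=q-q*F,\qquad q=p_{\alpha-1}.$$
Hence $\psi\in L^1(0,\infty)$ and $\int_0^\infty\psi=1$. Since $D*\psi=K*dD=-Y$, we have
$$D(t)+Y(t)=\int_0^\infty\big(D(t)-D(t-y)\big)\psi(y)\,dy.\tag{13}$$

**Step 1: for large $t$ and $1\le v\le t/4$,**
$$F((t-v,t])\le Cv^{-2\alpha}\big(vt^{\alpha-1}+b(t)\big).\tag{14}$$

Suppose $D=O(b)$. Consider the $n$ events that a specified one of the first $n$ steps lies in $(t-v,t]$ while the others sum to at most $v$. They are disjoint. Since $\sum_{n\ge1}nF^{*(n-1)}=dU*dU$, summing over $n$ gives
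$$U(t+v)-U(t-v)\ge F((t-v,t])\,(dU*dU)([0,v])\ge F((t-v,t])\,U(v/2)^2.$$
The left side is $O(vt^{\alpha-1}+b(t))$, and $U(v/2)\ge v^\alpha/C$. This gives (14).

Suppose $Y=O(b)$. Put $\Delta(s)=p_{2\alpha}(t+v-s)-p_{2\alpha}(t-v-s)\ge0$. Taking the increment of $p_{2\alpha}-p_{2\alpha}*F=p_\alpha+Y$ over $(t-v,t+v]$ gives
$$\int\Delta\,dF\le\Delta(0)+C\big(vt^{\alpha-1}+b(t)\big).$$
We have $\Delta(0)\le Cvt^{2\alpha-1}$, and $|\Delta(s)-\Delta(0)|\le Cvst^{2\alpha-2}$ for $0\le s\le t/2$. By (12) and $H=O(t^{-\alpha})$,
$$\int_{(0,t/2]}\Delta\,dF\ge\Delta(0)-Cvt^{\alpha-1}.$$
Subtract, and use $\Delta\ge p_{2\alpha}(v)$ on $(t-v,t]$. This again gives (14).

**Step 2: for large $t$ and $1\le v\le t/16$,**
$$\int_{t-v}^t|\psi|\le Cv^{-\alpha}\big(vt^{\alpha-1}+b(t)\big).\tag{15}$$

For $z\in[t-v,t]$, write
$$\psi(z)=\int_{(0,7t/8]}\big(q(z)-q(z-s)\big)F(ds)+q(z)H(7t/8)-\int_{(7t/8,t]}q(z-s)F(ds).$$
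The first two terms are $O(1/t)$, by (12) and $H=O(t^{-\alpha})$. They contribute at most $Cv/t\le C(v/t)^{1-\alpha}$ to the integral.

For the third term, use $\int_{t-v}^tq(z-s)\,dz\le Cv\max(v,t-s)^{\alpha-1}$. Sum over $w=2^jv\le t/4$, $j\ge0$. By (14), its contribution is at most
$$C\sum_wvw^{\alpha-1}F((t-w,t])\le Cv\sum_w\big(w^{-\alpha}t^{\alpha-1}+w^{-1-\alpha}b(t)\big).$$
This proves (15).

**Step 3:**
$$\lim_{M\to\infty}\limsup_{t\to\infty}\frac1{b(t)}\int_M^tb(t-y)|\psi(y)|\,dy=0.\tag{16}$$

Fix $0<\epsilon\le1/32$ and a large $L$, and split the integral into three ranges.

* The range $M\le y\le(1-\epsilon)t$ contributes at most $C_\epsilon\int_M^\infty|\psi|$ to the upper limit.
* For $L\le t-y\le\epsilon t$, apply (15) with $v=2^jL\le2\epsilon t$. The integral over this range is at most $C\sum_v\big(va(v)t^{\alpha-1}+a(v)b(t)\big)$. Since $-1<\rho<0$, it contributes at most $C(\epsilon^{1+\rho}+a(L))$.
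* For $t-y\le L$, apply (15) with $v=L$. The contribution is at most $CL^{-\alpha}\sup_{[0,L]}b$, which tends to $0$ as $L\to\infty$.

The constants in the last two bounds do not depend on $\epsilon$ or $L$. Let $M\to\infty$, and then $\epsilon\to0$ and $L\to\infty$.

**Step 4: conclusion.**

Put $W(t)=1+\sup_{0\le s\le t}|D(s)|/b(s)$. Then $W(t)=O(t)$, because $D=O(t^\alpha)$ and $t^{\alpha-1}=o(b)$.

Fix $M,L>0$ and let $J=(t-M,t]$. The strong Markov property gives $U(t+L)-U(t-M)\ge P_JU(L)$. Hence, by (3), for large $t$,
$$dU(J)\le\frac{U(M)}{U(L)}\big(U(t+L)-U(t-M)\big)\le\frac{4U(M)}{U(L)}\,W(2t)b(t).$$
Since $L$ is arbitrary and $U(L)\to\infty$, it follows that
$$\sup_{0\le y\le M}|D(t)-D(t-y)|=o\big(W(2t)b(t)\big).$$
The part of (13) with $y>M$ has modulus at most
$$W(t)\Big(b(t)\int_M^\infty|\psi|+\int_M^tb(t-y)|\psi(y)|\,dy\Big).$$
With (16), we conclude that $D(t)+Y(t)=o(W(2t)b(t))$.

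If $D=O(b)$, then $W$ is bounded. If $Y=O(b)$, the last estimate gives $W(t)\le C+W(2t)/4$ for all $t$. Iterating, $W(t)\le4C/3+4^{-n}W(2^nt)$, and the last term tends to $0$ as $n\to\infty$. So $W$ is bounded in both cases, and $D+Y=o(b)$. ∎

## 5. Proof of Theorem 2

**A tree formula.** Tree expansions of Hawkes cumulants are known [10]; we derive the version we need. In the cluster representation [6], let $Z(t)$ count the events in $[0,t]$ in the cluster of an ancestor at time 0, the ancestor included. For $V(t)=\mathbf Ee^{\theta Z(t)}-1$,
$$\log\mathbf Ee^{\theta N(t)}=\mu\,IV(t),\qquad\log(1+V)=\theta+\phi*V.$$

These quantities are finite on any bounded time interval when $\theta>0$ is small. To see this, choose $\lambda>0$ with $\int e^{-\lambda s}\phi(s)ds\le1/4$. The iteration over generations, $V\mapsto e^{\theta+\phi*V}-1$, started at $0$, stays below $4\theta e^{\lambda t}$ as long as $2\theta e^{\lambda t}\le1$.

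For small $|\theta|$ we may therefore rewrite the equation as
$$V=\Big(\theta+\sum_{k\ge2}\frac{(-1)^k}kV^k\Big)*dU.$$
Define $U_T=U$ for the one-vertex tree. If the root of $T$ has subtrees $T_1,\dots,T_k$, define $U_T=(U_{T_1}\cdots U_{T_k})*dU$. Comparing powers of $\theta$ gives
$$\kappa_n(t)=\mu\,n!\sum_{T\in\mathcal T_n}\pi_T\int_0^tU_T.\tag{17}$$

**A Leibniz rule.** Consider a uniformly bounded family $f_t$ of nonnegative, nondecreasing, right-continuous functions on $[0,1]$. Let $f(x)=cx^s$ with $s\ge0$, and let $\dot f\in L^1[0,1]$. Say that $f_t$ *has expansion* $(f,\dot f)$ if
$$If_t=If+A(t)I\dot f+o(A(t))\quad\text{uniformly on }[0,1].$$

**Lemma 5.** *Suppose $f_t$ and $g_t$ have expansions $(f,\dot f)$ and $(g,\dot g)$. Then $f_tg_t$ has expansion $(fg,\ \dot fg+f\dot g)$, and $g_t*df_t$ has expansion $(g*df,\ \dot g*df+\dot f*dg)$.*

*Proof.* By monotonicity, $g_t\to g$ boundedly on $(0,1)$. Integration by parts gives
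$$\int_0^x\chi\,(f_t-f)=A(t)\int_0^x\chi\dot f+o(A(t)),$$
uniformly in $x$ and in functions $\chi$ whose supremum and variation are bounded by a fixed constant. The same holds for $g_t-g$. Apply this to
$$f_tg_t-fg=g_t(f_t-f)+f(g_t-g),$$
$$I(g_t*df_t-g*df)=g_t*(f_t-f)+f*(g_t-g).$$
It remains to replace $g_t$ by $g$ in the coefficients of $A(t)$. This is allowed because $I((g_t-g)\dot f)$ and $(g_t-g)*\dot f$ tend to $0$ uniformly, as one sees by approximating $\dot f$ in $L^1$ by bounded functions. ∎

Put $f_t(x)=U(tx)/w(t)$ and $f(x)=x^\alpha$.

In situation (i), Theorem 1 gives $u\in\mathrm{2RV}_{0,\rho}(A)$ and $w(t)=(1+\alpha)t^{-1}IU(t)(1+o(A(t)))$. Hence
$$If_t(x)=\frac{x^{1+\alpha}}{1+\alpha}\cdot\frac{u(tx)}{u(t)}\,\big(1+o(A(t))\big).$$
By local uniform convergence, and by Lemma 4 near $x=0$, the family $f_t$ has expansion $(f,\dot f)$ with
$$\dot f(x)=x^\alpha e_\rho(x)+\frac{x^{\alpha+\rho}}{1+\alpha}.$$

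In situation (ii), the uniform convergence theorem for positive indices gives the expansion with $\dot f(x)=\tau x^{\tau-1}$. In both situations $f_t$ is uniformly bounded, since $U(t)\le IU(2t)/t$.

By scaling, Lemma 5 and induction on $T$,
$$\int_0^tU_T=t\,w(t)^{|T|}\big(c_T+A(t)\mathcal L_T(\dot f)+o(A(t))\big).$$
Here $\mathcal L_T$ is the bounded linear functional on $L^1[0,1]$ obtained by replacing $f$ by $\dot f$ at one vertex and summing over the vertices. The beta integral
$$x^s*d(x^{s'})=\frac{\Gamma(1+s)\Gamma(1+s')}{\Gamma(1+s+s')}\,x^{s+s'}\qquad(s>-1,\ s'\ge0)$$
identifies $c_T$ and gives $\mathcal L_T(x^{\alpha+z})=Q_T(z)$. Differentiating in $z$, in $L^1$, gives $\mathcal L_T(x^\alpha\log x)=Q_T'(0)$. Thus $\mathcal L_T(\dot f)=d_T$, and (17) gives (2). ∎

## 6. Proof of Corollary 3

**Parts (a) and (c).** Let $f\in\mathrm{2RV}_{-s,\rho}(A_0)$ be locally bounded, with $s\ge0$ and $\rho>s-1$. For $\nu>0$,
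$$I^\nu f(t)=t^\nu f(t)\int_0^1p_{\nu-1}(1-x)\frac{f(tx)}{f(t)}\,dx.$$
Subtract $x^{-s}$ from the ratio and divide by $A_0(t)$. On $tx\ge t_0$, Lemma 4 with $-\rho<r<1-s$ justifies dominated convergence. The range $tx<t_0$ is negligible, since $1/(tf(t))+t^{s-1}=o(A_0(t))$. Therefore
$$I^\nu f(t)=\frac{\Gamma(1-s)}{\Gamma(1-s+\nu)}\,t^\nu f(t)\big(1+A_0(t)\nabla_\rho R+o(A_0(t))\big),$$
where
$$R(z)=\frac{\Gamma(1-s+z)\Gamma(1-s+\nu)}{\Gamma(1-s)\Gamma(1-s+\nu+z)}.$$
Since $1+\rho\nabla_\rho R=R(\rho)$, it follows that $I^\nu f\in\mathrm{2RV}_{\nu-s,\rho}(R(\rho)A_0)$.

For (a), take $f=\Phi$, $s=\alpha$, $\nu=2\alpha+\beta$, and apply (1).

For (c), Karamata's theorem and uniform convergence give $I\Phi\in\mathrm{2RV}_{0,0}(t\Phi/I\Phi)$. Take $f=I\Phi$, $s=0$ and $\nu=1+\beta$. Then $R'(0)=-1-\beta/2$. Apply (1) with $\alpha=1$.

**Part (b).** The function $g=\Phi-cp_{-\alpha}$ is regularly varying with index $\rho-\alpha\le-1$.

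Suppose $G(\infty)\ne0$. By Karamata's theorem, $G$ is slowly varying and $tg(t)=o(G(t))$. Also $I|g|=O(|G|)$, since $g$ has eventually constant sign. Splitting the integral at $\epsilon t$ gives, for $\nu>0$,
$$I^\nu g(t)=p_{\nu-1}(t)\big(G(\epsilon t)+O(\epsilon|G(t)|)\big)+O_\epsilon(t^\nu|g(t)|).$$
Hence $I^\nu g\sim Gp_{\nu-1}$, and
$$I^{2\alpha+\beta}H=cp_{\alpha+\beta}+(1+o(1))\,Gp_{2\alpha+\beta-1}.$$
This function has second-order index $\alpha-1$, which is admissible. Apply (1).

Suppose $G(\infty)=0$. Then $G(t)=-\int_t^\infty g$ is regularly varying with index $1-\alpha+\rho>-1$. By Potter's bounds and the beta integral,
$$I^{1+2\alpha}g=I^{2\alpha}G\sim\frac{\Gamma(2-\alpha+\rho)}{\Gamma(2+\alpha+\rho)}\,t^{2\alpha}G(t).$$
Since $\rho>-1-\alpha$, (1) applies again. ∎

## 7. Sharpness and comparison with [7]

**The order 1+2α is forced.**

**Proposition 6.** *Let $0<\alpha<1$ and $\nu>0$ with $\nu\ne1+2\alpha$. There is a critical kernel with $\Phi(t)\sim t^{-\alpha}$ for which exactly one of $I^\nu\Phi$ and $\mathbf EN$ is second-order regularly varying.*

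*Proof.* Choose $\delta$ strictly between $(1-\alpha)/(2+\nu)$ and $(1-\alpha)/(3+2\alpha)$. Let $\zeta$ be the $L$-th derivative of a nonzero function in $C_c^\infty((0,1))$, with $L$ large. Put $t_j=4^j$ and
$$\Phi(t)=(1+t)^{-\alpha}+\sum_{j\ge j_0}t_j^{-\alpha-2\delta}\,\zeta\big((t-t_j)/t_j^{1-\delta}\big).$$
The $j$-th summand has derivative $O(t_j^{-1-\alpha-\delta})$. So for large $j_0$, $\Phi$ is the tail of a probability density.

Let $\lambda\in\{\nu,1+2\alpha\}$. Integration by parts gives $|I^\lambda\zeta(x)|\le C(1+x)^{\lambda-1-L}$. The summands with $t_j\le t/2$ therefore contribute $O(t^{\lambda-\alpha-(L+3)\delta})=o(t^{\lambda-1})$ to $I^\lambda\Phi(t)$. By the computation in Section 6,
$$t^{\alpha-\lambda}I^\lambda\Phi(t)=c_1-(c_2+o(1))\,t^{\alpha-1}+E(t),\qquad c_1,c_2>0,$$
where $E$ comes from the summand with $t_j\le t<2t_j$, if there is one. We have $E=O(t^{-(2+\lambda)\delta})$ and $E(t_j)=0$. This order is attained in $[t_j,2t_j)$, because $I^\lambda\zeta\not\equiv0$ on $[0,1]$.

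If $(2+\lambda)\delta>1-\alpha$, then $I^\lambda\Phi$ is second-order regularly varying. If $(2+\lambda)\delta<1-\alpha$, the deviation from $c_1$ is not regularly varying, so $I^\lambda\Phi$ is not second-order regularly varying. For $\lambda=1+2\alpha$, formula (1) with $a(t)=t^{-\min(1-\alpha,\,(3+2\alpha)\delta)}$ transfers either behaviour to $\mathbf EN$. By the choice of $\delta$, the two values of $\lambda$ fall on opposite sides. ∎

**The restriction ρ > −1 for β = 0 cannot be dropped.** For $F=\delta_1$ and $\alpha=1$, the function $I^2H(t)=t-1/2$ ($t\ge1$) belongs to $\mathrm{2RV}_{1,-1}$. The function $U(t)=\lfloor t\rfloor+1$ does not.

**The monotonicity hypothesis of [7] is a real restriction.** Take $\Phi(t)=t^{-\alpha}+t^{-\alpha+\rho}$ for large $t$, with $\max(-\alpha,\alpha-1)<\rho<0$. Redistribute $\phi$ within each interval $(n-1,n]$ so that $\phi\ge1$ on a subinterval. This changes $\Phi$ by $O(t^{-1-\alpha})$, so Corollary 3(a) still applies and gives $U(t)-Ct^\alpha\to-\infty$. But $U'\ge\phi$, so $U(t)-Ct^\alpha$ increases on arbitrarily late intervals. It is therefore not eventually monotone.

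**Case (3.a) of [7, Theorem 5.9].** For $\alpha-1<\rho<-\alpha$, the correction to the mean is stated there as $o(1)$, although the proof gives $o(t)$. By Corollary 3(a) and Theorem 2, the corrections to the mean and variance have exact orders $t^{1+\alpha}|A_0(t)|$ and $t^{1+3\alpha}|A_0(t)|$. Both are unbounded.

**The other cases of [7, Theorem 5.9].** Case (1.a) follows from Theorems 1 and 2(ii) with $\alpha=0$, since $IH=(1-m)t+I\Phi$. Cases (2.a)–(2.d) follow with $\alpha=1$, since $I^3H=\sigma p_2-I^2\big(\int_\cdot^\infty\Phi\big)$, where $\sigma=\int_0^\infty\Phi$. The sign condition on the resolvent in [7, Proposition 5.6] is not needed.

Cases (1.b) and (1.c) lie at the excluded endpoint $\alpha=0$, $\rho=-1$, and can be treated directly. Let $0<m<1$ and let $I\Phi$ be slowly varying. Put $\bar u=1/(1-m)$ and $r=\bar u-U$, so that $r$ decreases to $0$. The ordinary Laplace transforms satisfy $\tilde r(\lambda)=\bar u\tilde\Phi(\lambda)/(1-m+\lambda\tilde\Phi(\lambda))$. Karamata's Tauberian theorem then gives $Ir\sim\bar u^2I\Phi$.

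By (17), $\operatorname{Var}N=\mu\,U^2*U$. Since $r*r(t)\le2r(t/2)Ir(t)$, we obtain
$$\mathbf EN(t)=\mu\big(\bar ut-Ir(t)\big),\qquad \operatorname{Var}N(t)=\mu\Big(\bar u^3t-3\bar u^2Ir(t)+\bar u\int_0^tr^2+o(Ir(t))\Big).$$
This recovers (1.b). It also shows that the constant $\mu\bar u\int_0^\infty r^2$ must be added to the variance in (1.c).
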